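\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}

\title{High-Probability Identity Testing via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of deciding, with error probability at most $\delta$, whether
an unknown distribution on $n$ elements equals a known one or is $\eps$-far from
it in total variation distance. Diakonikolas, Gouleakis, Peebles and Price proved
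that its sample complexity is
\[
  \Theta\left(\frac{1}{\eps^2}\left(\sqrt{n\log(1/\delta)}+\log(1/\delta)\right)\right).
\]
We give a short, self-contained proof of this theorem. Our tester divides its
samples into two halves and thresholds a product of rational functions of their
likelihood ratios. Its analysis takes about a page, and uses the Poisson generating
function together with the inequalities of Jensen and Markov. One argument covers
every reference distribution and every setting of the parameters. Both terms of the
lower bound come from a single standard second-moment computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many samples does it take to check that data come from a specified discrete
distribution? For a domain of size $n$, a distance parameter $\eps$ and constant
error probability, the answer is $\Theta(\sqrt n/\eps^2)$~\cite{Pan08,VV17}. A
majority vote over repeated runs lowers the error to $\delta$ at the price of a
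factor $\log(1/\delta)$. Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP17}
showed that the true price is only $\sqrt{\log(1/\delta)}$, until $\log(1/\delta)$
reaches $n$.

Their bound is easy to state, but the proofs known to us take real work. A statistic
must grow slowly enough to have good tails. The mean of such a statistic is awkward
to compute, and it behaves differently when the expected counts are small and when
they are large. This leads to the question we address:
\emph{Is there an optimal tester whose analysis needs no estimate of binomial or
Poisson probabilities, and no division into regimes?} We show that there is.

\subsection{Formal Framework}

\begin{definition}[Identity Testing]
Let $q$ be a known distribution on $[n]=\{1,\dots,n\}$. An
\emph{$(\eps,\delta)$-tester for identity to $q$} is a randomized algorithm that
receives independent samples from an unknown distribution $p$ on $[n]$ and
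satisfies:
\begin{itemize}
\item Completeness: if $p=q$, it answers YES with probability at least $1-\delta$.
\item Soundness: if $\dtv(p,q)\ge\eps$, it answers NO with probability at least
$1-\delta$.
\end{itemize}
When $q$ is the uniform distribution $U_n$, we call it a \emph{uniformity tester}.
\end{definition}

The sample complexity of a tester is the largest number of samples it ever draws.
In running times, arithmetic operations, exponentials, logarithms and uniform random
choices have unit cost.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{DGPP17}.

\begin{theorem}[Main Result]\label{thm:main}
Let $n\ge2$, $0<\eps<1$ and $0<\delta<1/2$. For every distribution $q$ on $[n]$
there is an $(\eps,\delta)$-tester for identity to $q$ with sample complexity
\begin{equation}\label{eq:main}
  O\left(\frac{1}{\eps^2}\left(\sqrt{n\log(1/\delta)}+\log(1/\delta)\right)\right),
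\end{equation}
where the implied constant is absolute. Its running time is linear in $n$ plus this
bound.

Conversely, fix any constants $\eps_0<1$ and $\delta_0<1/2$. For all $n\ge2$,
$\eps\le\eps_0$ and $\delta\le\delta_0$, there is a $q$ for which every tester needs
a number of samples of the order~\eqref{eq:main}. One can take $q=U_n$ whenever
some distribution is $\eps$-far from $U_n$.
\end{theorem}

The constants $\eps_0$ and $\delta_0$ are left implicit in~\cite{DGPP17}, whose hard
instances lie at distance at most $1/2$. They cannot be dispensed with: for
$\delta\ge1/2$ a coin flip is a tester, and for $\eps$ close enough to $1$ a single
sample suffices.\footnote{Suppose $\eps\ge1-\delta^2/n$, and answer NO if the sample
lies in $R=\{i:q_i\le\delta/n\}$. Then $q(R)\le\delta$. If $\dtv(p,q)\ge\eps$, then
$(\delta/n)(1-p(R))\le\sum_i\min\{p_i,q_i\}\le\delta^2/n$, so $p(R)\ge1-\delta$.
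See~\cite{Zha26} and the references there for the range $\eps\to1$.}

\subsection{Discussion and Prior Work}

Huang and Meyn~\cite{HM13} found the dependence $\sqrt{\log(1/\delta)}$ for
uniformity testing with $o(n)$ samples. The proof of the full theorem
in~\cite{DGPP17} reduces identity to uniformity by a result of
Goldreich~\cite{Gol16}, and then analyzes the empirical distance from $U_n$. It
simplifies the alternative through a stochastic domination theorem, computes the
Hessian of the expected statistic, and estimates it by Stirling's formula. The
resulting expectation gap has three regimes, and two versions of McDiarmid's
inequality complete the argument. That proof also shows that the empirical distance
itself is an optimal statistic. We use a different statistic and do not reprove this
additional fact.

Several later analyses are relevant. Canonne and Sun~\cite{CS22} used a Fourier
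integral to simplify the expectation gap of the closeness tester of~\cite{DGKPP21}.
Their estimate has three cases, and a closeness tester applied to identity pays an
extra term $n^{2/3}\log^{1/3}(1/\delta)/\eps^{4/3}$. Gerber, Han and
Polyanskiy~\cite{GHP23} learn a separating set from half of the data and test it on
the other half. They attain~\eqref{eq:main} for distributions with masses $O(1/n)$,
with different sets in different regimes. Gupta and Price~\cite{GP22} obtain sharp
asymptotic constants for uniformity testing from a Huber statistic.

The closest argument to ours is that of Zhang~\cite{Zha26}, who proves much more,
namely the sample complexity for each individual $q$. As we do, he works with Poisson
counts, measures distance by the missing mass $\sum_i(q_i-p_i)_+$, and applies
Markov's inequality to a product statistic and to its reciprocal. His factors are
exponentials of piecewise linear scores, with different weights for small and large
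expected counts. Their analysis rests on a one-element lemma that compares the gain
in the mean of a score with its variances, and the heaviest element gets a separate
test. For our statistic the corresponding step is Lemma~\ref{lem:cell}, whose proof
is a few lines of algebra and convexity.

We borrow three further ideas. Subdividing the heavy elements of $q$ is due to
Diakonikolas and Kane~\cite{DK16}. Multiplying estimates from two independent halves
of the sample, in order to estimate a square without bias, is a familiar device; it
underlies the bipartite collision tester (see~\cite{Can22}). Our lower bound is an
application of Ingster's second-moment method~\cite{IS03}, as used for uniformity
testing by Paninski~\cite{Pan08}, and we claim no novelty for it. Our contribution
is the particular statistic and its analysis, which we have not found in earlier
work.

\subsection{Our Techniques}

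\subsubsection{Upper Bound}
Let $X$ be a Poisson count whose mean is $\lambda$ under $q$ and $\lambda-d$ under
$p$. The likelihood ratio $A=(1+s)^Xe^{-s\lambda}$ of $\Poi((1+s)\lambda)$ to
$\Poi(\lambda)$ has mean exactly $e^{-sd}$ under $p$, but it is unbounded. We map it
into $(-1,1)$ by
\begin{equation}\label{eq:f}
  f(a)=\frac{1-a}{1+a}\qquad(a>0).
\end{equation}
This function is convex, so Jensen's inequality gives $\E f(A)\ge\tanh(sd/2)$. This
one line replaces the expectation gap, and it holds for all $\lambda$ and $d$.

Now let $B$ be an independent copy of $A$, obtained from the other half of the
sample. The positive quantity $1-f(A)f(B)$ has mean $1-(\E f(A))^2$. This mean never
exceeds $1$, so elements that are too heavy under $p$ can be ignored. It decays
exponentially in $d$, so missing mass is detected even when it sits on a few
elements. Under $q$, the mean of the reciprocal is only $1+O(s^4\lambda^2)$,
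provided that $s^2\lambda\le1$. Our statistic is the product of these quantities
over the domain. To guarantee $s^2\lambda\le1$, we first subdivide the domain into
about $\max\{n,\log(1/\delta)\}$ light cells. This also produces the second term
of~\eqref{eq:main}, with no separate argument.

\subsubsection{Sample Complexity Lower Bound}
We move some of the mass of $U_n$ onto a random subset. A tester with error $\delta$
forces the likelihood ratio of this mixture to have second moment $\Omega(1/\delta)$.
That moment is controlled by the overlap of two random subsets. Bounding the overlap
trivially gives one term of~\eqref{eq:main}, and Hoeffding's bound gives the other.

\subsection{Notation}
We write $x_+=\max\{x,0\}$, so that
$\dtv(p,q)=\frac12\|p-q\|_1=\sum_i(q_i-p_i)_+$. We use two textbook properties of the
Poisson distribution. First, if $Z\sim\Poi(\lambda)$, then
\begin{equation}\label{eq:pgf}
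  \E\,z^Z=e^{\lambda(z-1)}\qquad(z>0).
\end{equation}
Second, if $\Poi(\lambda)$ items are placed in bins independently, each in bin $j$
with probability $r_j$, then the bin counts are independent with laws
$\Poi(\lambda r_j)$.

\subsection{Structure of this Paper}
Section~\ref{sec:upper} presents the tester and its complete analysis.
Section~\ref{sec:future} concludes, and Appendix~\ref{sec:lb} proves the lower bound.

\section{Sample-Optimal Identity Testing}\label{sec:upper}

\subsection{Our Test Statistic}

Set
\[
  L=\lceil\ln(2/\delta)\rceil,\qquad N=\max\{n,L\},\qquad s=\frac{\eps}{8},\qquad
  m=\frac{\sqrt{NL}}{s^2}.
\]
Divide each element $i$ into $k_i$ \emph{cells}, where the integers $k_i>Nq_i$ sum to
$2N$. To find such integers, start from $k_i=\lfloor Nq_i\rfloor+1$, whose sum is at
most $N+n\le2N$, and add the remainder to $k_1$. For a cell $c$ of element $i$, put
$\tp_c=p_i/k_i$ and $\tq_c=q_i/k_i$. Then $\tp$ and $\tq$ are distributions on the
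$2N$ cells, and
\begin{equation}\label{eq:split}
  \tq_c\le1/N\ \text{ for all $c$},\qquad \sum_c(\tq_c-\tp_c)_+=\dtv(p,q).
\end{equation}

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm} \textsc{Product-Test}$(q,\eps,\delta)$\\
Input: the distribution $q$, the parameters $\eps,\delta$, and samples from $p$.
\begin{enumerate}
\item Draw $M\sim\Poi(2m)$. If $M>4m$, stop and answer NO.
\item Draw $M$ samples from $p$. Independently for each sample, choose a uniformly
random cell of the sampled element, and a uniformly random one of two halves. Let
$X_c$ and $Y_c$ count the samples in cell $c$ in the first and second half.
\item With $f$ as in~\eqref{eq:f}, compute
\[
  A_c=(1+s)^{X_c}e^{-sm\tq_c},\qquad B_c=(1+s)^{Y_c}e^{-sm\tq_c},\qquad
  T=\prod_c\bigl(1-f(A_c)f(B_c)\bigr).
\]
\item Answer YES if $T\ge e^{-2L}$, and NO otherwise.
\end{enumerate}
}}
\medskip

\begin{theorem}\label{thm:upper}
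For every $q$ on $[n]$ and all $0<\eps,\delta<1$, \textsc{Product-Test} is an
$(\eps,\delta)$-tester for identity to $q$. It draws at most
$4m\le256(\sqrt{nL}+L)/\eps^2$ samples and runs in time $O(n+m)$.
\end{theorem}

Since $L\le4\ln(1/\delta)$ for $\delta<1/2$, this gives the first part of
Theorem~\ref{thm:main}.

\subsection{Bounding the Moments of One Factor}

The function $f(a)=\frac{2}{1+a}-1$ is convex on $(0,\infty)$ and takes values in
$(-1,1)$. It satisfies
\begin{equation}\label{eq:ids}
  f(e^{-2x})=\tanh x,\qquad f(1/a)=-f(a),\qquad
  \frac{f(a)^2}{1-f(a)^2}=\frac{a+a^{-1}-2}{4}.
\end{equation}

\begin{lemma}\label{lem:cell}
Let $A$ and $B$ be independent, identically distributed positive random variables,
and let $G=1-f(A)f(B)$, which is positive.
\begin{enumerate}
\item[(a)] If $\E A=e^{-2x}$ for a real number $x$, then $\E G\le1/\cosh^2(x_+)$.
\item[(b)] If $\E A=1$ and $\E[1/A]=1+\kappa$, then $\E[1/G]\le1+\kappa^2/3$.
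\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=f(A)$ and $v=f(B)$.

(a) By independence, $\E G=1-(\E u)^2$. Jensen's inequality gives
$\E u\ge f(\E A)=\tanh x$. Hence $\E G\le1-\tanh^2(x_+)=1/\cosh^2(x_+)$.

(b) Since $uv\le\max\{u^2,v^2\}<1$, we have $1-uv\ge(1-u^2)(1-v^2)$. Therefore
\[
  \frac1G=1+uv+\frac{u^2v^2}{1-uv}\le1+uv+\frac{u^2}{1-u^2}\cdot\frac{v^2}{1-v^2}.
\]
By~\eqref{eq:ids}, each of the last two fractions has mean $\kappa/4$; in particular,
$\kappa\ge0$. Jensen's inequality, applied to $A$ and to $1/A$, gives
\[
  0=f(\E A)\le\E u=-\E f(1/A)\le-f(1+\kappa)=\frac{\kappa}{2+\kappa}\le\frac\kappa2.
\]
By independence, $\E[1/G]\le1+\kappa^2/4+\kappa^2/16\le1+\kappa^2/3$.
\end{proof}

\subsection{Bounding the Error Probability: Proof of Theorem~\ref{thm:upper}}

The bounds on samples and time follow from $\sqrt{NL}\le\sqrt{nL}+L$ and $N\le n+m$.
By~\eqref{eq:pgf} and $m\ge64L$,
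\[
  \Pr[M>4m]\le2^{-4m}\,\E\,2^M=(e/4)^{2m}\le e^{-L}.
\]
As $2e^{-L}\le\delta$, it suffices to show that the algorithm without the cutoff in
Step~1 errs with probability at most $e^{-L}$. For that algorithm all the counts are
independent, with $X_c,Y_c\sim\Poi(m\tp_c)$. So the factors of $T$ are independent,
$B_c$ is an independent copy of $A_c$, and~\eqref{eq:pgf} gives
\begin{equation}\label{eq:moments}
  \E A_c=\exp\bigl(-sm(\tq_c-\tp_c)\bigr),\qquad
  \E[1/A_c]=\exp\Bigl(sm\Bigl(\tq_c-\frac{\tp_c}{1+s}\Bigr)\Bigr).
\end{equation}

\subsubsection{Completeness}
Suppose that $p=q$. Let $y_c=s^2m\tq_c=\sqrt{NL}\,\tq_c$. By~\eqref{eq:split},
$y_c\le\sqrt{L/N}\le1$. By~\eqref{eq:moments}, $\E A_c=1$ and
\[
  \E[1/A_c]=e^{y_c/(1+s)}\le e^{y_c}\le1+(e-1)y_c.
\]
Since $(e-1)^2<3$, Lemma~\ref{lem:cell}(b) yields
\[
  \E[1/T]\le\prod_c(1+y_c^2)\le\exp\Bigl(NL\sum_c\tq_c^{\,2}\Bigr)\le e^{L},
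\]
where the last step uses $\sum_c\tq_c^{\,2}\le\max_c\tq_c\le1/N$. By Markov's
inequality, $\Pr[T<e^{-2L}]\le e^{-L}$.

\subsubsection{Soundness}
Suppose that $\dtv(p,q)\ge\eps$. Let $x_c=sm(\tq_c-\tp_c)_+/2$. By~\eqref{eq:split},
\[
  \sum_cx_c\ge\frac{sm\eps}{2}=4s^2m=4\sqrt{NL},
\]
so the $2N$ numbers $x_c$ have average at least $2\sqrt{L/N}$. The function
$\ln\cosh$ is convex and increasing on $[0,\infty)$. Lemma~\ref{lem:cell}(a),
\eqref{eq:moments} and Jensen's inequality therefore give
\[
  \E T\le\prod_c\frac1{\cosh^2x_c}
  \le\Bigl(\cosh^2\bigl(2\sqrt{L/N}\bigr)\Bigr)^{-2N}
  \le\Bigl(1+\frac{4L}{N}\Bigr)^{-2N}\le5^{-2L}\le e^{-3L}.
\]
Here we used $\cosh^2x\ge1+x^2$, and $1+4y\ge5^y$ for $y=L/N\in[0,1]$. By Markov's
inequality, $\Pr[T\ge e^{-2L}]\le e^{-L}$. This proves Theorem~\ref{thm:upper}.\qed

\section{Conclusions and Future Work}\label{sec:future}

The optimal sample complexity of identity testing follows from two moment bounds on a
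single product. Lemma~\ref{lem:cell} is a statement about arbitrary positive random
variables, and the sampling model enters only through the two exact
means~\eqref{eq:moments}. It would be interesting to know whether products of this
kind give equally short proofs for closeness and independence
testing~\cite{DGKPP21}, or for the instance-optimal bounds of~\cite{Zha26}.

\appendix
\section*{Appendix}

\section{Matching Lower Bound}\label{sec:lb}

Some distribution is $\eps$-far from $U_n$ exactly when $\eps\le1-1/n$. The following
bound covers this whole range.

\begin{theorem}\label{thm:lb}
Let $n\ge2$, $0<\eps\le1-1/n$ and $0<\delta<1/2$. Put $\gamma=\min\{1/2,1-\eps\}$ and
$\ell=\ln\bigl(1+(1-2\delta)^2/\delta\bigr)$. If an $(\eps,\delta)$ uniformity tester
on $[n]$ draws at most $m$ samples, then
\[
  m\ge\frac{\gamma}{8\eps^2}\max\bigl\{\ell,\ 2\sqrt{\gamma n\ell}\bigr\}.
\]
\end{theorem}

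We use Hoeffding's bound for sampling without replacement. It combines his
Theorem~4 with his bound on the moment generating function of a bounded variable.

\begin{fact}[\cite{Hoe63}]\label{fact:hoe}
Fix $S\subseteq[n]$, let $S'$ be a uniformly random $k$-element subset of $[n]$, and
let $H=|S\cap S'|$. Then $\E\,e^{t(H-\E H)}\le e^{kt^2/8}$ for every $t\ge0$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume that the tester draws exactly $m$ samples. Let
$k=\lfloor\gamma n\rfloor$ and $\eta=\eps/(1-k/n)$. Since $\gamma n\ge1$, we have
$k\ge\gamma n/2$. Since $1-k/n\ge\max\{1/2,\eps\}$, we have $\eta\le\min\{2\eps,1\}$.
For a $k$-element set $S\subseteq[n]$, let $U_S$ be uniform on $S$ and let
\[
  p^S=(1-\eta)U_n+\eta U_S.
\]
This is a distribution, and $\dtv(p^S,U_n)=\eta(1-k/n)=\eps$.

Choose $S$ uniformly at random and draw $m$ samples from $p^S$. Relative to $m$
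uniform samples, the outcome $z\in[n]^m$ has likelihood ratio
$\Lambda(z)=\E_S\prod_{j=1}^m np^S_{z_j}$. Write $\E_0$ for expectation over uniform
$z$, so that $\E_0\Lambda=1$. Let $\phi(z)\in[0,1]$ be the probability that the
tester answers NO on $z$. Then $\E_0\phi\le\delta$ and
$\E_0[\Lambda\phi]\ge1-\delta$. By the Cauchy--Schwarz inequality and
$\phi^2\le\phi$,
\[
  (1-2\delta)^2\le\bigl(\E_0[(\Lambda-1)\phi]\bigr)^2\le(\E_0\Lambda^2-1)\,\delta.
\]
That is, $\E_0\Lambda^2\ge e^{\ell}$.

To bound the same moment from above, let $S'$ be an independent copy of $S$ and let
$H=|S\cap S'|$, which has mean $k^2/n$ for each fixed $S$. Expanding the inner
product gives
\[
  0\le n\sum_ip^S_ip^{S'}_i=1+\frac{\eta^2n}{k^2}(H-\E H).
\]
Put $t=m\eta^2n/k^2$. Using $1+x\le e^x$, and then either $H\le k$ or
Fact~\ref{fact:hoe}, we obtain
\[
  \E_0\Lambda^2=\E_{S,S'}\Bigl[\Bigl(n\sum_ip^S_ip^{S'}_i\Bigr)^m\Bigr]
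  \le\E\,e^{t(H-\E H)}\le\exp\bigl(\min\{kt,\ kt^2/8\}\bigr).
\]
Comparing the two bounds shows that $kt\ge\max\{\ell,\sqrt{8k\ell}\}$. Therefore
\[
  m=\frac{k}{n\eta^2}\cdot kt
  \ge\frac{\gamma}{8\eps^2}\max\bigl\{\ell,\ 2\sqrt{\gamma n\ell}\bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Here the implied constants may depend on $\eps_0$ and $\delta_0$. The ratio
$\ell/\ln(1/\delta)$ is continuous and positive on $(0,\delta_0]$, and it tends to
$1$ as $\delta\to0$. Thus $\ell=\Omega(\log(1/\delta))$. Also
$\gamma\ge\min\{1/2,1-\eps_0\}$. So Theorem~\ref{thm:lb} proves the claim, with
$q=U_n$, whenever $\eps\le1-1/n$.

If instead $\eps>1-1/n$, then $\eps>1/2$ and $n<1/(1-\eps_0)$, so the
bound~\eqref{eq:main} is $O(\log(1/\delta))$. Take $q=(\eps,1-\eps,0,\dots,0)$. The
point mass at $2$ is $\eps$-far from $q$, so on $m$ samples all equal to $2$ the
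tester must answer NO with probability at least $1-\delta$. This outcome has
probability $(1-\eps)^m$ under $q$. Hence $(1-\eps_0)^m(1-\delta)\le\delta$, which
gives $m=\Omega(\log(1/\delta))$.
\end{proof}

\end{document}
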